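# A short proof of the diffusion limit for a cross-border market with limited transmission capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreher and Milbradt showed that two limit order books, coupled through a line of limited capacity, converge to a regime-switching reflected Brownian motion. We give a short proof that uses only textbook stochastic calculus. The cross-border transfer obeys a scalar Lipschitz recursion. Two applications of Itô's formula and one of Fubini's theorem rule out ties between the possible causes of a price change. A single induction over price changes then gives the theorem.

## 1. Previous work and what is new

The result is the main theorem of Kreher and Milbradt [KM, Theorem 2.4, restated as Theorem 6.1]; see also the thesis [M]. It extends the one-book theorem of Cont and de Larrard [CL]. Theirs is the only proof I know. It has four stages.

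1. The reflected path is built from an infinite sequence of alternating one-sided reflections and identified with the solution of Ramanan's extended Skorokhod problem [R].
2. A series of continuity lemmas is proved for functionals on path space.
3. A limit theorem is obtained for each of the two regimes.
4. A further induction joins the regimes.

It also imports semimartingale and hitting results for reflected diffusions [W, VW, Ra].

The proof below needs none of these inputs. Three observations replace them.

- On each side of the book, the net transfer is a single number clamped to a moving interval. Lipschitz continuity is then immediate.
- The capacity values attained while two queues are empty form a Lebesgue null set. Just after the first reflection, queues and capacity have a joint density, so this null set misses any prescribed level. This is the main new step (Lemma 3).
- Every regime switch is a price change, and the prices determine the regime. So one induction and one non-explosion argument suffice.

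The second observation also repairs a step of the original proof. The proof of [KM, Lemma A.8] asserts that a normally reflected Brownian motion in the quadrant never hits the corner. For correlation $r$, the Varadhan–Williams parameter of this process is $2-\pi/\arccos(-r)$. This is positive when $r>0$, and the corner is then hit [VW, Theorem 2.2]. So a bid queue and an ask queue can be empty together. We show that this almost surely does not happen at a regime switch, for every positive definite covariance.

**Credit.** The clamp is the play operator of hysteresis theory [KP]. Equivalently, it is the Skorokhod map in a moving interval, which [BKR] also applied to planar reflected Brownian motions. Lemma 2(a) is a case of Williams's semimartingale theorem [W]. Lemma 2(b) rests on an analogue of the Reiman–Williams boundary property [RW]. All three are proved directly here. Induction over price changes goes back to [CL]. The standard facts about Brownian motion that we use can be found in [RY].

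## 2. The model and the theorem

There are two countries, $F$ and $G$. The state of the $n$-th market is
$$S_n=(B_n,Q_n,C_n)\in E=\mathbb R^2\times\mathbb R_+^4\times\mathbb R .$$
Here $B_n\in(\delta\mathbb Z)^2$ lists the two bid prices, $Q_n$ lists the four queue sizes, and $C_n\in[-\kappa_-,\kappa_+]$ is the capacity in use. The constants $\delta,\kappa_\pm$ are positive.

We label a queue by $j=(i,\pm)$, where $i\in\{b,a\}$ is its *side*:
$$(b,+)=\text{bid in }G,\quad (a,+)=\text{ask in }F,\quad (b,-)=\text{bid in }F,\quad (a,-)=\text{ask in }G.$$
For $j=(i,\pm)$, put $\bar j=(i,\mp)$ and $\kappa_j=\pm\kappa_\pm$, and let $e_j$ be the $j$-th unit vector.

Let $h_n,v_n\to0$. At time $kh_n$ an order $V_{n,k}$ arrives. It is either a limit order $v_ne_j$ or a market order $-v_ne_j$. Put $X_n(t)=\sum_{kh_n\le t}V_{n,k}$. Orders are processed as follows.

- **Active regime** ($B_n^F=B_n^G$). An order is added to its own queue, with one exception. A market order meeting an empty queue $j=(i,\pm)$ is served from $\bar j$ and changes $C_n$ by $\pm v_n$.
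- **Inactive regime** ($B_n^F\ne B_n^G$). Every order is added to its own queue, and $C_n$ is constant.

These rules are interrupted by price changes, of which there are six types.

- **Type $j$** affects the country of queue $j$. In the inactive regime it occurs when an order empties $j$. In the active regime it occurs when a market order meets the empty queue $j$ and would take $C_n$ out of $[-\kappa_-,\kappa_+]$. In the latter case $C_n$ does not move, and the order is served from the refilled queue.
- **Type $i$** affects both countries. It occurs in the active regime when an order empties side $i$ without violating the capacity bounds.

At the $k$-th price change, say at time $t$, each affected price moves by $+\delta$ if the type is on the ask side and by $-\delta$ if it is on the bid side. The queues of each affected country are *refilled* with the corresponding coordinates of $\Phi_n(Q_n(t-),\epsilon^\pm_{n,k})$, where the sign is that of the price move.

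These are Definitions 1–3 of [KM], with the refill signs as in their Assumption 4. Two conventions need comment. In [KM], the first order after the prices meet is simply added to its own queue. Also, no rule is given there for a market order meeting an empty queue in the inactive regime. Neither point matters if all queues are at least $2v_n$ just after each price change. The induction in Section 5 shows that, for every $k$, this holds at the first $k$ price changes once $n$ is large. Any convention may therefore be used when it fails.

**Hypotheses.** For each $n$, the objects $S_n(0)$, $X_n$, $(\epsilon^+_{n,k})_k$ and $(\epsilon^-_{n,k})_k$ are independent, and the following hold.

**(H1)** The initial prices agree, $Q_n(0)\in(v_n\mathbb N)^4$, and $S_n(0)\Rightarrow S_0=(B_0,Q_0,C_0)$ with $Q_0\in(0,\infty)^4$.

**(H2)** $X_n\Rightarrow X$, a Brownian motion with drift $\mu$ and positive definite covariance $\Sigma$.

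**(H3)** The sequences $(\epsilon^\pm_{n,k})_k$ are i.i.d. with laws $f_n^\pm\Rightarrow f^\pm$, all on $(0,\infty)^4$. The maps $\Phi_n:\mathbb R_+^4\times\mathbb R_+^4\to\{2v_n,3v_n,\dots\}^4$ converge uniformly to a continuous map $\Phi$. For some $\alpha>0$ they satisfy $\Phi_n(x,y)\ge\alpha y$ coordinatewise.

(H1) and (H3) are Assumptions 1 and 4 of [KM]. Their mixing and scaling Assumptions 2 and 3 serve only to give (H2), through a classical invariance principle. The appendix proves that implication for completeness. It also shows that (H2) is necessary, so no generality is lost.

**Theorem.** *Under (H1)–(H3), $S_n\Rightarrow S=(B,Q,C)$ in the Skorokhod $J_1$ topology on $D(\mathbb R_+,E)$. The limit is built from $S_0$, $X$ and i.i.d. sequences $\epsilon_k^\pm\sim f^\pm$, all independent.*

*The prices $B$ are piecewise constant, with finitely many jumps in bounded intervals. The queues $Q$ jump at the same times as $B$. The capacity $C$ is continuous, has locally finite variation, and takes values in $[-\kappa_-,\kappa_+]$. The process alternates between two regimes, starting with the first.*

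1. ***Active*** *($B^F=B^G$). Between jumps,*
$$dQ^j=dX^j+\tfrac12dL^j-\tfrac12dL^{\bar j},\qquad dC=\tfrac12\sum_{i\in\{b,a\}}\big(dL^{i,+}-dL^{i,-}\big),\tag{1}$$
*where $L^j$ is the local time of $Q^j$ at zero. When both queues of one side hit zero, both prices move and all four queues are refilled. The regime ends at the first time that $C$, continued by these rules, would leave $[-\kappa_-,\kappa_+]$. Exactly one queue is then empty. Its country's price moves and that country's queues are refilled.*

2. ***Inactive*** *($B^F\ne B^G$). The capacity is constant at $-\kappa_-$ or $\kappa_+$, and $dQ=dX$ between jumps. Queues hit zero one at a time. At each such time the price of that queue's country moves and its two queues are refilled. The other country is unchanged, so the two prices never jump together. The regime ends when the prices agree.*

*Price moves and refills follow the discrete rule, with $\Phi(Q(t-),\epsilon_k^\pm)\in(0,\infty)^4$ as the refill vector.*

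## 3. The motion between price changes

Write $|\cdot|$ for the maximum norm and $\|y\|_t=\sup_{s\le t}|y(s)|$.

Consider one side of the book. Let $y=(y^+,y^-)$ be its initial queues plus its order flow, and let $K$ be the net volume transferred to the $+$ queue. The queues are $\hat Q^\pm=y^\pm\pm K$, and $K$ moves only as far as needed to keep them nonnegative. Thus $K(0-)=0$ and
$$K(t)=\big(K(t-)\vee(-y^+(t))\big)\wedge y^-(t).\tag{2}$$
For any step function $y$, define $K=K[y]$ by applying (2) at time $0$ and at the jumps of $y$, keeping $K$ constant in between.

**Lemma 1.** *The map $y\mapsto K[y]$ extends to all càdlàg paths, with*
$$\|K[y]-K[y']\|_t\le\|y-y'\|_t.\tag{3}$$
*It has the following properties.*

*(a) $K(s+\cdot)-K(s)=K[\hat Q(s)+y(s+\cdot)-y(s)]$, and $|K(t)-K(s)|\le\sup_{s\le u\le t}|y(u)-y(s)|$.*

*(b) $\hat Q^-\ge0$ and $\hat Q^+\ge0\wedge(y^++y^-)$.*

*(c) Let $y$ be continuous. If $\hat Q^->0$ on $[s,t]$, then $K(t)=K(s)\vee\max_{[s,t]}(-y^+)$. If $\hat Q^+>0$ on $[s,t]$, then $K(t)=K(s)\wedge\min_{[s,t]}y^-$.*

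*Proof.* The clamp $k\mapsto(k\vee l)\wedge u$ is idempotent, so (2) may be applied along any partition that contains the jumps. It is also 1-Lipschitz in $(k,l,u)$. Induction along a common partition gives (3) for step functions. The extension follows because every càdlàg path is a locally uniform limit of step functions.

The clamp commutes with translations, which gives the identity in (a) for step functions. Parts (b) and (c) are read off from (2); in (c), one of the two bounds is never used. All of these pass to locally uniform limits. Finally, the inequality in (a) is (3) applied to the restarted input and the constant input $\hat Q(s)$, for which $K\equiv0$. ∎

Suppose $y$ is continuous and $y(0)\ge0$. Then $K$ is continuous and $K(0)=0$. As long as $y^++y^->0$, part (c) shows that $K$ is locally monotone, and that its positive and negative variations $\ell^\pm$ satisfy
$$K=\ell^+-\ell^-,\qquad \hat Q^\pm\ge0,\qquad \hat Q^\pm\,d\ell^\pm=0.\tag{4}$$
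Any two solutions of (4) satisfy $(K-K')\,d(K-K')\le0$, so they coincide. Hence this is the same reflected path as in [KM].

Now take a path $y$ in $\mathbb R^4$ and a number $c$. Put
$$K^i=K[(y^{i,+},y^{i,-})],\qquad N=K^b+K^a,\qquad H^i=y^{i,+}+y^{i,-}.$$
For each regime we define the *free motion* $(\hat Q,\hat C)$ with input $(y,c)$, and closed *trigger sets* of points $(z,w)\in\mathbb R^4\times\mathbb R$.

| Regime | Free motion | Trigger sets |
|---|---|---|
| Active | $\hat Q^{i,\pm}=y^{i,\pm}\pm K^i,\quad \hat C=c+N$ | $A_j=\{z^j\le0,\ w=\kappa_j\}$, $\quad A_i=\{z^{i,+}+z^{i,-}\le0\}$ |
| Inactive | $\hat Q=y,\quad \hat C=c$ | $A_j=\{z^j\le0\}$ |

The discrete market follows the free motion until its next price change. At a price change of type $e$, the free motion is within distance $v_n$ of $A_e$.

For continuous $y$, let $T$ be the first time the free motion lies in a trigger set. Call the input *regular* if $T=\infty$ or if both of the following hold.

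**(R1)** At time $T$ the free motion lies in exactly one trigger set. If this set is some $A_j$, the three queues other than $j$ are positive.

**(R2)** Each $y^j$ and each $H^i$ goes below its value at $T$ in every interval $(T,T+\varepsilon)$.

## 4. Brownian inputs are regular

Consider the active free motion with $y=q+X$, where $q\in\mathbb R_+^4$ has a positive total on each side. Let $\tau$ be the first time $H^b$ or $H^a$ vanishes, and put
$$\mathcal Z=\{t<\infty:\ t\le\tau\text{ and at least two coordinates of }\hat Q(t)\text{ vanish}\}.$$
By (3), the free motion is adapted.

**Lemma 2.** *Almost surely:*

*(a) $K^b$ and $K^a$ have finite variation on $[0,t\wedge\tau]$ for every $t$, and there $\ell^j$ is half the local time of $\hat Q^j$ at zero;*

*(b) the set $N(\mathcal Z)$ has Lebesgue measure zero.*

*Proof.* (a) Fix a side and omit its index. On the quadrant minus the origin, let
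$$f(x_1,x_2)=\frac{x_1x_2}{x_1+x_2}.$$
Its gradient is bounded, and its second derivatives are at most $2/(x_1+x_2)$ in absolute value. Moreover $\partial_1f-\partial_2f=(x_2-x_1)/(x_1+x_2)$, which equals $1$ when $x_1=0$ and $-1$ when $x_2=0$. By (4) and Itô's formula, for $s<\tau$,
$$\ell^+(s)+\ell^-(s)=f(\hat Q(s))-f(q)-\int_0^s\nabla f(\hat Q)\cdot dX+O\Big(\int_0^s\frac{du}{H(u)}\Big).$$
The first three terms on the right stay bounded as $s\uparrow t\wedge\tau$. It remains to see that $\int_0^{t\wedge\tau}du/H(u)<\infty$ almost surely.

By Girsanov's theorem we may take the Brownian motion $H$ to be driftless, with variance $\sigma^2$ say. Its Green function on $(0,M)$ satisfies $G(x,z)\le2z/\sigma^2$. So the integral of $1/H$ up to the exit time from $(0,M)$ has mean at most $2M/\sigma^2$. As $M$ is arbitrary and $H$ is bounded on $[0,t]$, the claim follows.

Thus $\hat Q$, stopped at $\tau$, is a continuous semimartingale. By the occupation formula each $\hat Q^j$ spends zero time at $0$. Tanaka's formula and (4) then give
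$$\tfrac12L^j=\int1_{\{\hat Q^j=0\}}\,d\hat Q^j=\ell^j.$$

(b) Before $\tau$, two empty queues must be a bid queue $j$ and an ask queue $j'$. Since $\Sigma$ is positive definite, there are $\beta\in\mathbb R$ and $\gamma\neq0$ such that $X^j$ and $\beta X^j+\gamma X^{j'}$ are uncorrelated and have equal variance. Define the complex semimartingale
$$Z=\hat Q^j+\sqrt{-1}\,\big(\beta\hat Q^j+\gamma\hat Q^{j'}\big),$$
stopped at $\tau$. Then $\langle Z,Z\rangle=0$ and $\operatorname{Re}Z\ge0$, and $Z=0$ exactly when both queues are empty. Itô's formula for a holomorphic function of $Z$ has no second-order term, so for $\varepsilon>0$,
$$\frac{\varepsilon^2}{Z(0)+\varepsilon}-\frac{\varepsilon^2}{Z(t)+\varepsilon}=\int_0^t\frac{\varepsilon^2}{(Z+\varepsilon)^2}\,dZ.$$
The left side has modulus at most $2\varepsilon$. The integrand has modulus at most $1$ and tends to $1_{\{Z=0\}}$ as $\varepsilon\to0$. Dominated convergence for stochastic integrals gives $\int1_{\{Z=0\}}dZ\equiv0$.

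The Brownian part of this integral vanishes, because $Z$ spends zero time at $0$ before $\tau$. Taking real and imaginary parts, we find that the measures $1_{\{Z=0\}}dK^b$ and $1_{\{Z=0\}}dK^a$ vanish on $[0,\tau]$. This holds for all four pairs $(j,j')$, so the total variation measure $|dN|$ gives no mass to $\mathcal Z$.

We can therefore cover $\mathcal Z$ by countably many intervals of arbitrarily small total $|dN|$-mass. The image of an interval under $N$ has length at most its mass. Hence $N(\mathcal Z)$ is null. ∎

By Fubini's theorem, almost every level is almost surely avoided by $N(\mathcal Z)$. We need this for the two particular levels $\kappa_+-c$ and $-\kappa_--c$.

**Lemma 3.** *If $q\in(0,\infty)^4$, then $\mathbb P(x\in N(\mathcal Z))=0$ for every $x\in\mathbb R$.*

*Proof.* For all $q$ allowed in Lemma 2, put $p(q,x)=\mathbb P(x\in N(\mathcal Z))$. By Lemma 2(b) and Fubini's theorem, $p=0$ Lebesgue almost everywhere on its domain in $\mathbb R^5$.

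Now fix $q\in(0,\infty)^4$. For a rational $r>0$ and a queue $j=(i,\pm)$, put $m=\max_{[0,r]}(-y^j)$. Let $G_{r,j}$ be the event that $m>0$ and that the three queues other than $j$ are positive throughout $[0,r]$. On this event $r<\tau$, the set $\mathcal Z$ does not meet $[0,r]$, and Lemma 1(c) gives
$$\hat Q(r)=y(r)+m(e_j-e_{\bar j}),\qquad N(r)=\pm m.\tag{5}$$

The pair $(y^j(r),m)$ has a density. The other three coordinates of $y$ are multiples of $y^j$ plus an independent nondegenerate three-dimensional Brownian motion. So $(y(r),m)$ has a density in $\mathbb R^5$, and so does its invertible linear image (5). By Lemma 1(a) and the Markov property at time $r$,
$$\mathbb P\big(G_{r,j}\cap\{x\in N(\mathcal Z)\}\big)=\mathbb E\big[1_{G_{r,j}}\,p(\hat Q(r),x-N(r))\big]=0.$$

It remains to check that the countably many events $G_{r,j}$ almost surely cover $\{\mathcal Z\ne\emptyset\}$. Let $\eta$ be the first time a coordinate of $y$ vanishes. Up to $\eta$ we have $\hat Q=y$, so $\mathcal Z\neq\emptyset$ forces $\eta<\infty$. Planar Brownian motion does not hit points, so exactly one coordinate $y^j$ vanishes at $\eta$. By the strong Markov property, it takes negative values immediately afterwards. Hence $G_{r,j}$ occurs for every rational $r>\eta$ close enough to $\eta$. ∎

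**Corollary 4.** *In either regime, for $q\in(0,\infty)^4$ and any $c$, the input $(q+X,c)$ is almost surely regular.*

*Proof.* (R2) follows from the strong Markov property at $T$. In the inactive regime, (R1) holds because planar Brownian motion does not hit points.

In the active regime, $T\le\tau$. If the motion lies in some $A_j$ at time $T$, then $N(T)=\kappa_j-c$, so $T\notin\mathcal Z$ by Lemma 3. Then $j$ is the only empty queue, and no other trigger set is reached. The only remaining tie is between $A_b$ and $A_a$. It would require the nondegenerate planar Brownian motion $(H^b,H^a)$ to hit the origin. ∎

## 5. Proof of the theorem

We first treat a single price change. This step is deterministic.

**Lemma 5.** *Start the discrete markets in the same regime, with queues $q_n$, capacities $c_n$ and order flows $x_n$. Suppose that $c_n\to c$ and $q_n+x_n\to y$ locally uniformly, where $y$ is continuous, $y(0)\in(0,\infty)^4$, and $(y,c)$ is regular. Then the time $T^n$ of the first price change tends to $T$. If $T<\infty$, then for large $n$ the type of this price change is the index of the trigger set reached at $T$.*

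*Proof.* By (3), the free motions converge locally uniformly.

We first show $\limsup T^n\le T$. We may assume $T<\infty$. If the regime is inactive, or the trigger set is some $A_i$, then (R2) gives times $t>T$, arbitrarily close to $T$, at which the relevant $y^j$ or $H^i$ is strictly negative.

Otherwise the regime is active and the trigger set is $A_j$, with $j=(i,\pm)$. By (R1), the other three queues are positive near $T$. Lemma 1(c) then gives, for $t>T$ close to $T$,
$$\hat C(t)=\kappa_j\pm\max_{T\le s\le t}\big(y^j(T)-y^j(s)\big).$$
By (R2), this lies outside $[-\kappa_-,\kappa_+]$.

In each case the same strict violation holds at time $t$ for the $n$-th free motion when $n$ is large. So $T^n\le t$ for large $n$, as required.

Now take any subsequence along which $T^n\to t<\infty$ and the type is a fixed $e$. The $n$-th free motion is within $v_n$ of the closed set $A_e$ at time $T^n$. So the limiting motion lies in $A_e$ at time $t$. Hence $t\ge T$, and therefore $t=T$. By (R1), this determines $e$. Both claims follow. ∎

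**Construction of the limit.** Set $T_0=0$ and $S(0)=S_0$. Suppose $T_k<\infty$ and $Q(T_k)\in(0,\infty)^4$. Choose the regime according to whether the prices agree. Keep the prices fixed, and run the free motion with input
$$y=Q(T_k)+X(T_k+\cdot)-X(T_k),\qquad c=C(T_k),$$
until it reaches a trigger set. Call this time $T_{k+1}$; it exceeds $T_k$ and may be infinite.

The $T_k$ are stopping times for the filtration of $X$ enlarged at time zero by $S_0$ and the $\epsilon_k^\pm$. By the strong Markov property and Corollary 4, the input above is almost surely regular. If $T_{k+1}<\infty$, apply the price change whose type is given by (R1), using $\Phi$ and $\epsilon^\pm_{k+1}$ and leaving $C$ unchanged. By (R1), every empty queue is refilled. Since $\Phi(x,y)\ge\alpha y$, we get $Q(T_{k+1})\in(0,\infty)^4$, and the construction continues.

**No explosion.** Choose $a>0$ such that, with positive probability, all coordinates of $\alpha\epsilon_1^+$ and $\alpha\epsilon_1^-$ exceed $5a$. By independence, almost surely there are infinitely many $k$ for which the same holds at both indices $k$ and $k+1$.

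Suppose $T_k\uparrow T_\infty<\infty$. Take such a $k$, so large that $X$ oscillates by less than $a$ on $[T_k,T_\infty]$. By Lemma 1(a), from then on each queue moves by less than $2a$ between consecutive price changes.

At $T_k$, some country's queues are refilled above $5a$, so they are still above $3a$ just before $T_{k+1}$. The price change at $T_{k+1}$ must therefore refill the other country. All four queues then exceed $3a$, and they still exceed $a$ just before $T_{k+2}$. This is impossible, since every trigger requires an empty queue. Hence $T_k\to\infty$ almost surely.

**Convergence.** By Skorokhod's representation theorem we may assume that, almost surely, $S_n(0)\to S_0$, $\epsilon_{n,k}^\pm\to\epsilon_k^\pm$ for every $k$, and $X_n\to X$ locally uniformly. Fix such an outcome for which all the inputs above are regular and $T_k\to\infty$.

Let $T_k^n$ be the time of the $k$-th price change of $S_n$, with $T_0^n=0$. We show by induction that
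$$T_k^n\to T_k,\qquad\text{and}\qquad S_n(T_k^n)\to S(T_k)\ \text{ if }T_k<\infty.\tag{6}$$
This holds for $k=0$, and the induction step is trivial if $T_k=\infty$.

Suppose (6) holds with $T_k<\infty$. Prices lie in $\delta\mathbb Z$, so for large $n$ we have $B_n(T_k^n)=B(T_k)$, and the regimes agree. Also, all coordinates of $Q_n(T_k^n)$ exceed $2v_n$ for large $n$, as promised in Section 2. Since $X$ is continuous, the inputs restarted at $T_k^n$ converge locally uniformly to the input restarted at $T_k$. By (3), so do the free motions.

Lemma 5 now gives $T_{k+1}^n\to T_{k+1}$. If this limit is finite, then $S_n(T_{k+1}^n-)\to S(T_{k+1}-)$, and the types agree for large $n$. The refills converge by (H3), and the triggering order contributes at most $v_n$. This proves (6) for $k+1$.

Fix $t$ with $T_k<t<T_{k+1}$ for some $k$. For large $n$, let $\lambda_n$ be the piecewise linear increasing bijection of $[0,t]$ that sends $T_l$ to $T_l^n$ for $l\le k$. By (6), $\lambda_n\to\mathrm{id}$ uniformly. Each of the $k+1$ free motions converges locally uniformly to a continuous limit, so $\|S_n\circ\lambda_n-S\|_t\to0$. This is $J_1$ convergence on $[0,t]$ for every continuity point $t>0$ of $S$. Hence $S_n\to S$ in $D(\mathbb R_+,E)$ [B, Theorem 16.2].

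**Properties of the limit.** Equation (1) and the finite variation of $C$ follow from (4), Lemma 2(a) and non-explosion. The process $C$ is continuous by construction. As a limit of the $C_n$, it stays in $[-\kappa_-,\kappa_+]$.

An active regime ends exactly when some $A_j$ is reached. At that time $C=\kappa_j$, and the proof of Lemma 5 shows that the free capacity would leave $[-\kappa_-,\kappa_+]$ immediately. So this is the exit time stated in the theorem, and $C$ equals $\kappa_j$ throughout the following inactive regime. The remaining assertions are the construction itself together with (R1). ∎

## Appendix: the hypothesis on the order flow

**(H2) is necessary.** Suppose the conclusion of the theorem holds for given order flows and all deterministic initial states. Start with all queues near $M$. Then $X_n=Q_n-Q_n(0)$ until some queue falls below $1$. For the limit process, the probability that this happens before a fixed time tends to zero as $M\to\infty$. Hence $X_n\Rightarrow X$.

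**(H2) follows from mixing.** Assumptions 2 and 3 of [KM] ask for a stationary, uniformly mixing array with $h_n/v_n^2\to1$ and $\mathbb EV_{n,1}/v_n^2\to\mu$. They also ask that the long-run covariances
$$\Sigma_n=\sum_{k\in\mathbb Z}\Gamma_n(k)$$
tend to $\Sigma$, where $\Gamma_n$ is the autocovariance function of $(V_{n,k}/v_n)_k$. (The off-diagonal formula there has a spurious factor 2.)

These conditions must be read uniformly in $n$, as is implicit in the appeal of [KM] to [B, Theorem 19.1]. We take this to mean that the mixing coefficients satisfy $\varphi(g):=\sup_n\varphi_n(g)\to0$, and that the covariance series converge uniformly in $n$. No rate is required.

Some uniformity is indispensable. For example, give the orders independent fair signs, and let a two-state Markov chain, switching with probability $o(h_n)$ per order, determine the law of the queue they address. Each row is then uniformly mixing, but the limit is a mixture of two Brownian motions.

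**Proposition.** *Under these conditions, (H2) holds.*

*Proof.* We use the classical doubling argument (cf. [I]). Put
$$W_m=v_n^{-1}\sum_{k\le m}(V_{n,k}-\mathbb EV_{n,k}).$$
The matrices $m^{-1}\operatorname{Cov}(W_m)$ are the Cesàro means of the covariance series. So their entries are bounded by a constant $A$, and they converge to $\Sigma_n$ as $m\to\infty$, both uniformly in $n$.

Fix a coordinate, and let $a_m$ be the $L^4$ norm of that coordinate of $W_m$. Let $U,U'$ be the corresponding sums over two blocks of length $m$ separated by $g$ terms. Ibragimov's inequality [I] states that
$$|\operatorname{Cov}(\xi,\xi')|\le2\varphi(g)^{1/p}\|\xi\|_p\|\xi'\|_{p'}$$
for functions $\xi,\xi'$ of the earlier and later block and conjugate exponents $p,p'$. Applying it to the three mixed terms of $(U+U')^4$ gives
$$\mathbb E(U+U')^4\le\big(2+28\varphi(g)^{1/4}\big)a_m^4+6A^2m^2.$$
Fix $g$ with $28\varphi(g)^{1/4}\le1$. Each summand of $W_m$ is bounded by $2$, so
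$$a_{2m}\le3^{1/4}a_m+(6A^2)^{1/4}\sqrt m+4g.$$
Since $3^{1/4}<\sqrt2$, we get $a_m=O(\sqrt m)$ along powers of two, uniformly in $n$. Binary expansion extends this bound to all $m$.

By Kolmogorov's criterion, the polygonal interpolations of $X_n-\mathbb EX_n$ are tight. Any limit is continuous, has stationary increments, and has independent increments by mixing. It is therefore a Brownian motion. The fourth-moment bound lets us pass to the limit in first and second moments, so it is centred with covariance $\Sigma$. Finally, $\mathbb EX_n(t)\to\mu t$ locally uniformly. ∎

## References

[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BKR] K. Burdzy, W. Kang and K. Ramanan, The Skorokhod problem in a time-dependent interval, *Stochastic Process. Appl.* 119 (2009), 428–452.

[CL] R. Cont and A. de Larrard, Order book dynamics in liquid markets: limit theorems and diffusion approximations, arXiv:1202.6412.

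[I] I. A. Ibragimov, Some limit theorems for stationary processes, *Theory Probab. Appl.* 7 (1962), 349–382.

[KM] D. Kreher and C. Milbradt, A cross-border market model with limited transmission capacities, arXiv:2207.01939, revised version.

[KP] M. A. Krasnosel'skiĭ and A. V. Pokrovskiĭ, *Systems with Hysteresis*, Springer, 1989.

[M] C. Milbradt, *Stochastic Modelling of Intraday Electricity Markets*, Ph.D. thesis, Humboldt-Universität zu Berlin, 2023.

[R] K. Ramanan, Reflected diffusions defined via the extended Skorokhod map, *Electron. J. Probab.* 11 (2006), 934–992.

[Ra] S. Ramasubramanian, Hitting of submanifolds by diffusions, *Probab. Theory Related Fields* 78 (1988), 149–163.

[RW] M. I. Reiman and R. J. Williams, A boundary property of semimartingale reflecting Brownian motions, *Probab. Theory Related Fields* 77 (1988), 87–97.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

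[VW] S. R. S. Varadhan and R. J. Williams, Brownian motion in a wedge with oblique reflection, *Comm. Pure Appl. Math.* 38 (1985), 405–443.

[W] R. J. Williams, Reflected Brownian motion in a wedge: semimartingale property, *Z. Wahrsch. Verw. Gebiete* 69 (1985), 161–176.
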